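# The $v_1$-periodic exponent of $SU(n)$ at every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis determined the largest 2-primary $v_1$-periodic homotopy groups of $SU(2^t)$ and $SU(2^t+1)$. For every prime $p$, we determine the corresponding exponent exactly on a set of $n$ of positive lower density, together with all even degrees in which it is attained. For every $n$, we determine it to within $\log_p n+2$, so the Davis–Sun lower bound is asymptotically sharp. We also find the next term, with an error that is bounded on average.

## 1. Results

Fix a prime $p$, and let $\nu$ be the $p$-adic valuation. The letter $C$ denotes positive constants depending only on $p$. For $k\in\mathbb Z$ and $n\ge2$ put
$$a_j(k)=\sum_{p\nmid i}(-1)^i\binom ji i^k,\qquad e(k,n)=\min_{j\ge n}\nu(a_j(k)),\qquad \bar e(n)=\max_k e(k,n),$$
and let $s(n)=n-1+\nu(\lfloor n/p\rfloor!)$.

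For odd $p$, one has $v_1^{-1}\pi_{2k}(SU(n))\cong\mathbb Z/p^{e(k,n)}$, and $v_1^{-1}\pi_{2k-1}(SU(n))$ has the same order [D1]. For $p=2$, the group $v_1^{-1}\pi_{2k}(SU(n))$ is $\mathbb Z/2^{e(k,n)-\epsilon}$ plus at most two copies of $\mathbb Z/2$, where $\epsilon\in\{0,1\}$ and $\epsilon=0$ for odd $n$ ([BD]; see [D3]). These groups are summands of actual homotopy groups. Following [D3], we call $\bar e(n)$ the $v_1$-periodic exponent of $SU(n)$.

### Previous results

* Davis and Sun [DS] proved $e(n-1,n)\ge s(n)$. Davis [D2] determined when equality holds for $p=2,3$.
* For odd $p$, Fisher's theorem [F] gives $\bar e(n)\le n-1+\nu((n-1)!)$, improving a bound in [D1]. This exceeds $s(n)$ by about $n/p$.
* For $p=2$ and $n=2^t$ or $2^t+1$, $n\ge5$, Davis [D3] proved $\bar e(n)=s(n)+1$ and found all maximizing $k$.

To my knowledge, no other infinite family of values was known at a fixed prime, nor was the linear growth rate of $\bar e(n)$.

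### New results

Put $\rho=1$ for odd $p$ and $\rho=2$ for $p=2$.

**Theorem A.** *For all $n\ge3$,*
$$\bar e(n)\le n-1+\nu\Big(\Big\lfloor\frac{n-1}p\Big\rfloor!\Big)+\rho+\Big\lfloor\log_p\frac{n-2}{p-1}\Big\rfloor .$$
*In particular $s(n)\le\bar e(n)\le s(n)+\log_pn+\rho$. If $p$ is odd and $n=p^t$ with $t\ge2$, the displayed bound is attained, and $\bar e(n)=s(n)+1$.*

Next define, with $z$ ranging over the positive integers,
$$\kappa(n)=\nu\binom{(p+1)n}{n},\qquad \delta(n)=\max_{z}\Big(\nu(z)-2\sqrt{|z-(p+1)n|}\Big)\ge0 .$$

**Theorem B.** *For all $n\ge2$,*
$$s(n)+\kappa(n)-\delta(n)-C\le e(n-1,n)\le\bar e(n)\le s(n)+\kappa(n)+\delta(n)+C .$$
*At most $CXp^{-t}$ integers $n\le X$ have $\delta(n)\ge t$. The mean of $\bar e(n)-s(n)$ over $n\le X$ is $\frac12\log_pX+O(1)$.*

This also raises the Davis–Sun lower bound for the actual homotopy exponent of $SU(n)$, on average by $\frac12\log_p n+O(1)$.

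Call a positive multiple $N$ of $p^2$ **tame** if $\nu(z)\le2\sqrt{|z-(p+1)N|}$ for every positive integer $z\ne(p+1)N$. This condition is mild (Lemma 4). For each $u\ge1$, the number $up^t$ is tame for all large $t$. Among the multiples of $p^t$, the lower density of tame ones tends to $1$ as $t\to\infty$.

Write $N=ph=p^2q$ and put
$$K=\binom{(p+1)q-1}{q-1},\qquad E_N=N+\nu(h!)+\kappa(N),\qquad \Omega_N=\frac{(p-1)\,h\,p^N\,h!\,K}{N!}.$$
Then $\nu(K)=\kappa(N)$ and $\nu(\Omega_N)=N-h+\nu(h)+\kappa(N)$.

**Theorem C.** *For each $c\ge0$ there are integers $\gamma(c)$ and $t_0$, depending only on $p$ and $c$, such that*
$$\bar e(N+c)=E_N+\gamma(c)\qquad\text{for every tame $N$ with }\nu(N)\ge t_0 .$$
*The constant $\gamma(c)$ is given by (5.1). For $c\le 2p-1$ the value and the maximizers are as follows, where $\eta=(k-(N+c-1))/\Omega_N$.*

1. *$\gamma(0)=0$. The maximum is attained exactly when $k\equiv N-1\pmod{p-1}$ and $\nu(\eta)\ge0$.*
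2. *$\gamma(c)=2c-1$ for $1\le c\le2p-1$. The maximum is attained exactly when $k\equiv N+c-1\pmod{p-1}$ and $\nu(\eta+p+1)\ge c$.*

The case $p=2$, $N=2^t$, $c\in\{0,1\}$ is the main theorem of [D3]. We do not compute $t_0$, so we recover that theorem only for large $t$. New cases at $p=2$ include, for large $t$,
$$\bar e(2^t+2)=3\cdot2^{t-1}+2,\qquad \bar e(2^t+3)=3\cdot2^{t-1}+4,\qquad \bar e(u2^t)=s(u2^t)+1+\nu\tbinom{3u}u .$$

As a check, take $p=3$ and $N=27$. The formulas give $31,32,34$ for $n=27,28,29$, with the last maximum at $k\equiv28+8\cdot3^{20}\pmod{2\cdot3^{22}}$. This agrees with the computer calculations in [DS, §2].

Several ingredients have precedents. The substitution $x\mapsto gx$ in §2 is an Adams operation, as in Bousfield's approach [B]. The integrality in (2.2) goes back to Amice [A]. Clarke [Cl] studied $a_j(k)$ as a $p$-adic function of $k$, and Davis [D4, D5] studied $p$-adic limits of Stirling numbers related to those in §5.

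## 2. Polynomial approximation

By Mahler's theorem [M], a continuous $f:\mathbb Z_p\to\mathbb Q_p$ equals $\sum_j\theta_j\binom xj$, where $\theta_j=(-1)^j\sum_i(-1)^i\binom jif(i)\to0$. Moreover $\min_x\nu(f(x))=\min_j\nu(\theta_j)$. Hence $\min_{j\ge n}\nu(\theta_j)\ge E$ if and only if $f$ is congruent modulo $p^E$, on all of $\mathbb Z_p$, to a polynomial over $\mathbb Q_p$ of degree less than $n$.

Let $f_k(x)=x^k$ on $\mathbb Z_p^\times$ and $f_k=0$ on $p\mathbb Z_p$. Its Mahler coefficients are $(-1)^ja_j(k)$. It is not a polynomial, so $E=e(k,n)$ is finite. Put
$$P(x)=\sum_{j<n}(-1)^ja_j(k)\binom xj=\sum_{i=1}^{n-1}P_ix^i .$$
Then $P\equiv f_k\pmod{p^E}$ and $P(1)=1$.

Let $g$ be a primitive root modulo $p^2$ if $p$ is odd, and let $g=5$ if $p=2$. Then $\nu(g^l-1)$ equals $\rho+\nu(l)$ if $(p-1)\mid l$, and $0$ otherwise. Put
$$D_j(x)=\prod_{i=1}^j(1-x/i)=(-1)^j\binom{x-1}j .$$
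Since $f_k(gx)=g^kf_k(x)$, the polynomial $R(x)=P(gx)-g^kP(x)$ takes values in $p^E\mathbb Z_p$. Therefore
$$R=p^E\sum_{j<n}\theta_jD_j\qquad\text{for some }\theta_j\in\mathbb Z_p. \tag{2.1}$$
We have $j!\,D_j(x)\in\mathbb Z[x]$, and
$$\lfloor j/p\rfloor!\,D_j(py)=\pm\prod_{l=1}^{\lfloor j/p\rfloor}(y-l)\prod_{i\le j,\ p\nmid i}(1-py/i)\in\mathbb Z_p[y]. \tag{2.2}$$
Put $H=\nu(\lfloor(n-1)/p\rfloor!)$. Taking coefficients of $R(x)$ and of $R(py)$ gives
$$\nu(P_i)+\nu(g^{i-k}-1)\ge E-\nu((n-1)!), \tag{2.3}$$
$$\nu(p^iP_i)+\nu(g^{i-k}-1)\ge E-H. \tag{2.4}$$
Since $P_{n-1}=\pm a_{n-1}(k)/(n-1)!$, inequality (2.3) implies
$$e(k,n-1)\ge e(k,n)-\nu(g^{n-1-k}-1). \tag{2.5}$$

**Proof of the upper bound in Theorem A.** Let $L=\lfloor\log_p\frac{n-2}{p-1}\rfloor\ge-1$. At most one $i\in[1,n-1]$ is congruent to $k$ modulo $(p-1)p^{L+1}$. For every other $i$, (2.4) gives
$$\nu(p^iP_i)\ge E-H-\rho-L .$$
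Because $\sum_ip^iP_i=P(p)\equiv0\pmod{p^E}$, this inequality holds for the exceptional index too. Because $\sum_iP_i=1$, some index $m$ has $\nu(P_m)\le0$. Hence
$$E\le m+H+\rho+L\le n-1+H+\rho+L.\qquad\square \tag{2.6}$$

**Lemma 1.** *Let $n$ be large and $e(k,n)\ge s(n)-\sqrt n$. Then the index $m$ above satisfies*
$$n-2\sqrt n\le m<n,\qquad (p-1)\mid k-m,\qquad \nu(k-m)\ge n/3 .$$
*The last condition determines $m\in[1,n-1]$ uniquely.*

*Proof.* The first claim follows from (2.6). By (2.3),
$$\nu(g^{m-k}-1)\ge s(n)-\sqrt n-\nu(n!)\ge n/2-1-\sqrt n,$$
which gives the other two. Uniqueness holds since $p^{n/3}>n$. $\square$

## 3. Residues

### A Banach algebra

Put $w=y^p-y$. The ring $\mathbb Q_p[y,w^{-1}]$ has the following basis of elements $y^\alpha w^{-\beta}$:

* those with $\beta=0$ and $\alpha\ge0$, to which we give weight $\alpha$;
* those with $\beta\ge1$ and $0\le\alpha<p$, to which we give weight $\beta$.

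The integer span of the basis elements of weight at most $d$ is $\{G/w^d:G\in\mathbb Z[y],\ \deg G\le(p+1)d\}$. Hence the norm
$$\Big\|\sum_b\theta_b\,b\Big\|=\max_b|\theta_b|_p\,p^{\operatorname{weight}(b)/2}$$
is submultiplicative. Let $\mathcal S$ be the completion. Let $\mathcal S^-$ be the closed span of the basis elements with $\beta\ge1$; it is closed under multiplication.

For $l\in\mathbb Z_p$ write
$$\prod_{i=1}^p(y-l-i)=w+pG_l(y),\qquad G_l\in\mathbb Z_p[y],\quad \deg G_l<p .$$
Then $\|pG_l/w\|\le p^{-1/2}$. So this product, and each of its factors, has an inverse in $\mathcal S^-$ of norm at most $p^{1/2}$. For $l\in\mathbb Q_p\setminus\mathbb Z_p$ we have $\|y/l\|\le p^{-1/2}$, so $1-y/l$ has an inverse of norm $1$.

Thus every rational function whose finite poles lie in $\mathbb Q_p$ defines an element of $\mathcal S$. By partial fractions, it lies in $\mathcal S^-$ if it vanishes at infinity and its poles lie in $\mathbb Z_p$.

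For $N,j\ge0$ put $\Pi_{N,j}(y)=\prod_{i=1}^j(1-y/(N+i))^{-1}$. A block of $p$ consecutive factors has norm at most $p^{-1/2}$, since a product of $p$ consecutive integers is divisible by $p$. For $\Pi_{N,j}(py)$ the same argument applies to the factors with $p\mid N+i$. Therefore
$$\|\Pi_{N,j}(y)\|\le Cp^{-j/(2p)},\qquad\|\Pi_{N,j}(py)\|\le Cp^{-j/(2p^2)}. \tag{3.1}$$

For $N=ph=p^2q$ we have
$$\frac1{D_{N+j}(y)}=(-1)^NN!\,w^{-h}U_N\Pi_{N,j}(y),\qquad\frac1{D_{N+j}(py)}=(-1)^Nh!\,w^{-q}V_N\Pi_{N,j}(py), \tag{3.2}$$
where
$$U_N=\prod_{u=0}^{h-1}\Big(1+\frac{pG_{pu}}w\Big)^{-1},\qquad V_N=\prod_{u=0}^{q-1}\bigg[\Big(1+\frac{pG_{pu}}w\Big)\prod_{0<i<p^2,\ p\nmid i}\Big(1-\frac{py}{p^2u+i}\Big)\bigg]^{-1}.$$
Both have norm $1$, and $U_N\in1+\mathcal S^-$. Moreover,
$$U_N\to1\quad\text{and}\quad V_N\to1\qquad\text{as }\nu(N)\to\infty. \tag{3.3}$$
Indeed, each has the form $\prod_{0\le u<Q}\Phi(u)$ with $\Phi:\mathbb Z_p\to\{F:\|F-1\|\le p^{-1/2}\}$ continuous. Fix a large $t$. By uniform continuity, whenever $p^t\mid Q$ the product is uniformly close to $F^{Q/p^t}$, where $F=\prod_{0\le u<p^t}\Phi(u)$. This power tends to $1$ as $\nu(Q)\to\infty$.

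### Two functionals

For a rational function $F$ as above, let $r(F)$ be the sum of the residues of $F\,dy/y$ at points of $\mathbb Z_p$. Let $r^\times(F)$ be the sum at points of $\mathbb Z_p^\times$.

Both extend continuously to $\mathcal S$. To see this, let $\mathcal O_\infty$ and $\mathcal O_0$ be the $p$-adic completions of $\mathbb Z_p((1/y))$ and $\mathbb Z_p((y))$. Since $w$ is a unit in both, there are continuous ring maps from $\mathcal S$ to $\mathcal O_\infty[1/p]$ and to $\mathcal O_0[1/p]$. By partial fractions, the constant terms of the two images of $F$ are $r(F)$ and $r(F)-r^\times(F)$.

From now on write $\tau=(\alpha-\beta)/(p-1)$. If $\tau\notin\mathbb Z$, both functionals vanish on $y^\alpha w^{-\beta}$, by symmetry under the $(p-1)$th roots of unity. If $\alpha,\tau\in\mathbb Z$ and $\beta\ge1$, the substitution $z=y^{p-1}$ gives
$$r^\times(y^\alpha w^{-\beta})=\binom{\tau-1}{\beta-1},\qquad r(y^\alpha w^{-\beta})=\begin{cases}\binom{\tau-1}{\beta-1}&\tau\ge\beta,\\0&\tau<\beta.\end{cases} \tag{3.4}$$

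Put $b_j(k)=\sum_{\nu(i)=1}(-1)^i\binom jii^k$. The residue of $x^{k-1}dx/D_j(x)$ at $i\in[1,j]$ is $(-1)^i\binom jii^k$, and for $k<j$ there is no residue at infinity. Hence
$$a_j(k)=r^\times\Big(\frac{y^k}{D_j(y)}\Big),\qquad b_j(k)=r^\times\Big(\frac{(py)^k}{D_j(py)}\Big),\qquad a_j(k)=-r\Big(\frac{(py)^k}{D_j(py)}\Big)\ \text{ if }k<j. \tag{3.5}$$

**End of the proof of Theorem A.** The polynomial (2.2) is a unit in $\mathcal O_\infty$. So (3.5) gives $\nu(a_j(n-1))\ge n-1+\nu(\lfloor j/p\rfloor!)$ for $j\ge n$. This reproves the Davis–Sun bound.

Now let $p$ be odd and $n=p^t=p^2q$. The upper bound equals $s(n)+1$, so we must show $\nu(a_j(n-1))>s(n)$ for all $j\ge n$. For $j\ge n+p^2$ this has just been proved.

Otherwise $\lfloor j/p\rfloor=pq+d$ with $0\le d<p$. By (2.2) and (3.5),
$$\frac{a_j(n-1)}{p^{n-1}\lfloor j/p\rfloor!}\equiv\pm r\Big(y^nw^{-q-1}\prod_{d<l<p}(y-l)\Big)\pmod p .$$
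Since $p$ is odd, only the linear term of the product contributes. By (3.4), its contribution is a multiple of $\binom{(p+1)q-1}{q}=p\binom{(p+1)q-1}{q-1}$. $\square$

## 4. Proof of Theorem B

**Lemma 2.** *Let $a,b\ge0$ be integers with $|a-n/p|\le T$ and $|b-n/p^2|\le T$, where $T\ge1$. For $\iota\in\{0,1\}$,*
$$\Big|\nu\Big(\frac{(a+b+\iota)!}{a!\,b!}\Big)-\kappa(n)\Big|\le\delta(n)+C\sqrt T .$$
*If $n$ is tame, then also $\nu\binom{a+b}b\ge\kappa(n)-C\sqrt T$.*

*Proof.* Put $(x_1,x_2,x_3)=((p+1)n/p^2,\ n/p,\ n/p^2)$. By Legendre's formula,
$$\kappa(n)=\sum_{t\ge-1}\big(\lfloor x_1/p^t\rfloor-\lfloor x_2/p^t\rfloor-\lfloor x_3/p^t\rfloor\big).$$
The other valuation is the same sum over $t\ge1$, with $(a+b+\iota,a,b)$ in place of $(x_1,x_2,x_3)$. All terms are $0$ or $1$.

Suppose the terms of index $t\ge1$ differ. Then a positive multiple of $p^t$ lies within $3T$ of some $x_i$. Multiplying it by the integer $(p+1)n/x_i$ gives a positive multiple $z$ of $p^t$ with $|z-(p+1)n|\le CT$. So $t\le\delta(n)+C\sqrt T$, which proves the first claim.

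Let $n$ be tame. The terms of $\kappa(n)$ with $t<\nu(n)$ vanish, since $x_2/p^t$ is an integer. If $t>\nu(n)$ and the terms differ, then $z\ne(p+1)n$, so $t\le C\sqrt T$. This proves the second claim. $\square$

### The lower bound

We may assume $n$ is large. Put $q=\lfloor n/p^2\rfloor$ and $N=ph=p^2q$. On a basis element $F=y^\alpha w^{-\beta}$ of weight $d$, the value $r(y^Nw^{-q}F)$ is either $0$ or
$$\binom{(p+1)q+\tau-1}{q+\beta-1},\qquad\text{with }pq+\tau-\beta\ge0. \tag{4.1}$$
By Lemma 2 its valuation is at least $\kappa(n)-\delta(n)-C\sqrt{d+1}$. Since $C\sqrt{d+1}-d/2$ is bounded above,
$$|r(y^Nw^{-q}F)|_p\le Cp^{\delta(n)-\kappa(n)}\|F\|\qquad(F\in\mathcal S).$$
For $j\ge n$, (3.2) and (3.5) give $a_j(n-1)=\pm p^{n-1}h!\,r(y^Nw^{-q}F)$ with $F=y^{n-1-N}V_N\Pi_{N,j-N}(py)$. Here $\|F\|\le C$ by (3.1), and $n-1+\nu(h!)=s(n)$. The lower bound follows.

### The upper bound

Since $\bar e(n)\ge s(n)$, the upper bound follows by applying the next result to a maximizing $k$.

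**Proposition 3.** *In the situation of Lemma 1,*
$$e(k,n)\le m+H+\kappa(n)+\delta(n)+C\sqrt{n-m}.$$

*Proof.* Define a linear functional $I$ on $\mathbb Q_p[y]$ by $I(y^i)=1/(i-m)$ if $i\ne m$ and $(p-1)\mid i-m$, and $I(y^i)=0$ otherwise. Let $\ell=\log(g^{p-1})/(p-1)$, using the $p$-adic logarithm, so that $\nu(\ell)=\rho$. We claim that
$$\frac{\ell}{g^{i-k}-1}-I(y^i)\in\mathbb Z_p\qquad(1\le i<n,\ i\ne m).$$
This is clear if $(p-1)\nmid i-m$. Otherwise $g^{i-k}=\exp z$ with $z=(i-k)\ell$. The exponential series gives $\nu\big(\frac1{\exp z-1}-\frac1z\big)\ge-1$. Also $\frac1{i-k}-\frac1{i-m}\in\mathbb Z_p$, because $\nu(k-m)\ge n/3>2\log_pn$. The claim follows.

The coefficient of $y^i$ in $R(py)$ is $g^k(g^{i-k}-1)p^iP_i$, and it is divisible by $p^{E-H}$. The claim and the congruence $P(p)\equiv0\pmod{p^E}$ therefore give
$$\ell g^kp^mP_m\equiv-I(R(py))\pmod{p^{E-H}}.$$
The left side has valuation at most $m+\rho$. By (2.1), it suffices to prove that for $j<n$,
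$$\nu\big(I(D_j(py))\big)\ge-H-\kappa(n)-\delta(n)-C\sqrt{n-m}. \tag{4.2}$$

Let $Q=\lfloor j/p^2\rfloor$. Group the first $pQ$ factors of (2.2) into blocks $w+pG_{pu}$ and expand. This writes $\lfloor j/p\rfloor!\,D_j(py)$ as a $\mathbb Z_p$-combination of terms
$$p^dy^\alpha w^b,\qquad\max(0,Q-d)\le b\le Q,\qquad0\le\alpha\le p(d+1).$$

Suppose $\alpha+pb\ge m$. Then $d\ge n/(3p)$ for large $n$, so $\nu(I(p^dy^\alpha w^b))\ge d-\log_p(Cd)\ge0$.

Suppose $\alpha+pb<m$. Then $I(y^\alpha w^b)=0$ unless $m-\alpha-pb=(p-1)(a+1)$ for an integer $a\ge0$. In that case
$$-(p-1)\,I(y^\alpha w^b)=\sum_{u=0}^b\binom bu\frac{(-1)^u}{a+1+u}=\frac{a!\,b!}{(a+b+1)!}. \tag{4.3}$$
Lemma 2 applies with $T=C(d+(n-j)+(n-m))$, and the factor $p^d$ absorbs the loss $C\sqrt d$. Thus in every case
$$\nu\big(I(p^dy^\alpha w^b)\big)\ge-\kappa(n)-\delta(n)-C\sqrt{n-j}-C\sqrt{n-m}.$$
Finally $H-\nu(\lfloor j/p\rfloor!)\ge(n-j)/p^2-2$, which absorbs $C\sqrt{n-j}$. This proves (4.2). $\square$

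### Counting

The next lemma completes the proof of Theorem B.

**Lemma 4.**

1. *At most $CXp^{-t}$ integers $n\le X$ have $\delta(n)\ge t$.*
2. *The mean of $\kappa(n)$ over $n\le X$ is $\frac12\log_pX+O(1)$.*
3. *The non-tame multiples of $p^t$ have upper density $o(p^{-t})$. For fixed $u\ge1$, the number $up^t$ is tame for large $t$.*

*Proof.* (1) Fix $i\in\mathbb Z$. At most $((p+1)X+|i|)\,p^{-t-2\sqrt{|i|}}$ integers $n\le X$ make $z=(p+1)n+i$ positive with $\nu(z)\ge t+2\sqrt{|i|}$. Sum over $i$.

(2) In terms of fractional parts, $\kappa(n)=\sum_{t\ge1}\big(\{n/p^t\}+\{pn/p^t\}-\{(p+1)n/p^t\}\big)$. The term of index $t$ has period $p^t$ and mean $(1-p^{1-t})/2$. It vanishes if $p^t>(p+1)n$. Summing over the $t$ with $p^t\le(p+1)X$ gives the claim.

(3) Suppose $p^t\mid N$ and $z=(p+1)N+i$ violates tameness. Then $p^t\mid i$, since otherwise $\nu(z)=\nu(i)\le2\sqrt{|i|}$. So $|i|\ge p^t$. The count in (1) bounds the upper density of such $N$ by $C\sum_{i\ge p^t}i\,p^{-2\sqrt i}=o(p^{-t})$. If $N=up^t$, then $z\le((p+1)u+1)|i|$, which contradicts $\nu(z)>2\sqrt{|i|}$ for large $t$. $\square$

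## 5. Proof of Theorem C

For an integer $m<c$ and $\eta\in\mathbb Q_p$, define
$$\phi_c(m,\eta)=\min_{j\ge c}\nu\big((1+\eta)a_j(m)-p\,b_j(m)\big),\qquad\gamma(c)=\max_{m<c,\ \eta\in\mathbb Q_p}\phi_c(m,\eta). \tag{5.1}$$
We shall see that the maximum exists. Up to sign, the numbers $(1+\eta)a_j(m)-p\,b_j(m)$ are the Mahler coefficients of
$$\psi(x)=\begin{cases}(1+\eta)x^m&\nu(x)=0,\\-px^m&\nu(x)=1,\\0&\nu(x)\ge2.\end{cases}$$

The null sequences $(a_j(m))_{j\ge c}$ and $(b_j(m))_{j\ge c}$ are linearly independent, since a relation would give a nonzero polynomial vanishing on $p^2\mathbb Z_p$. Consequently, for fixed $c$ and $m$, the function $\phi_c(m,\cdot)$ is finite and locally constant, and
$$\phi_c(m,\eta)\le\min(0,\nu(\eta))+O_{p,c,m}(1). \tag{5.2}$$

In this section $N=ph=p^2q$ is tame, $\nu(N)$ is large, and limits are $p$-adic limits as $\nu(N)\to\infty$. Call an integer $\varepsilon$ **admissible** if $(p-1)\mid\varepsilon$ and $\nu(\varepsilon)\ge N/3$. For nonzero admissible $\varepsilon$ define
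$$\lambda_N(F)=\frac{r(y^Nw^{-q}F)}K\quad(F\in\mathcal S),\qquad\mu_{N,\varepsilon}(F)=\frac{(p-1)h}\varepsilon\,r^\times\big((y^\varepsilon-1)y^Nw^{-h}F\big)\quad(F\in\mathcal S^-).$$

**Lemma 5.** *These functionals have norm at most $C$. For fixed $F$, we have $\lambda_N(F)\to r(F)+p\,r^\times(F)$, and $\mu_{N,\varepsilon}(F)\to r^\times(F)$ uniformly in $\varepsilon$.*

*Proof.* It suffices to check the bounds and the limits on basis elements $F=y^\alpha w^{-\beta}$. All values vanish unless $\tau\in\mathbb Z$, so assume this. If $\beta\ge1$, then $-\beta\le\tau\le0$.

*The functional $\lambda_N$.* The bound follows from (4.1) and the tame case of Lemma 2. If $\beta=0$, then
$$\lambda_N(F)=\prod_{i=0}^{\tau-1}\frac{(p+1)q+i}{pq+1+i}.$$
This is $1$ for $F=1$ and tends to $0$ otherwise, as required. If $\beta\ge1$, then $r(F)=0$, and for large $q$,
$$\lambda_N(F)=p\,\frac{\prod_{i=1}^{\beta-\tau-1}(pq-i)}{\prod_{i=1}^{-\tau}((p+1)q-i)\,\prod_{i=1}^{\beta-1}(q+i)}\longrightarrow p\,(-1)^{\beta-1}\binom{\beta-\tau-1}{\beta-1}=p\,r^\times(F).$$

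*The functional $\mu_{N,\varepsilon}$.* Put $\varepsilon'=\varepsilon/(p-1)$, $a=h+\tau-1$ and $b=h+\beta-1$. By (3.4),
$$\mu_{N,\varepsilon}(F)=\frac h{\varepsilon'}\left[\binom{a+\varepsilon'}b-\binom ab\right].$$
By Vandermonde's identity the bracket is $\sum_{i=1}^b\frac{\varepsilon'}i\binom{\varepsilon'-1}{i-1}\binom a{b-i}$. So $\nu(\mu_{N,\varepsilon}(F))\ge-\log_pb$. This gives the required bound when $\beta\ge h$, since then $b<2\beta$.

Let $\beta<h$. Then $0\le a<b$, so $\binom ab=0$. Put $v=b-a-1=\beta-\tau-1$. Then $\binom{a+\varepsilon'}b=\frac1{b!}\prod_{i=-v}^a(\varepsilon'+i)$, and each nonzero $i$ here satisfies $\nu(\varepsilon'/i)\ge N/3-\log_p(2h)$. Using the second equality in (4.3), we obtain
$$\mu_{N,\varepsilon}(F)=(1+o(1))\,(-1)^v\,h\,\frac{a!\,v!}{b!}=(1+o(1))\sum_{i=0}^v(-1)^{v-i}\binom vi\frac h{h+\tau+i},$$
with $o(1)$ uniform in $F$ and $\varepsilon$.

For $i=-\tau$ the fraction equals $1$. For $i\ne-\tau$, tameness applied to $z=p(p+1)(h+\tau+i)$ gives $\nu(h+\tau+i)\le C\sqrt\beta$. This proves the bound. For fixed $F$, only the term $i=-\tau$ survives in the limit, and it equals $(-1)^{\beta-1}\binom{\beta-\tau-1}{\beta-1}=r^\times(F)$. $\square$

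**Proposition 6.** *Fix $c\ge0$ and $m<c$. If $N$ is tame and $\nu(N)$ is large enough, then for all admissible $\varepsilon$,*
$$e(N+m+\varepsilon,\ N+c)=E_N+\phi_c(m,\ \varepsilon/\Omega_N).$$

*Proof.* Put $W=(-1)^Np^Nh!\,K$ and $\eta=\varepsilon/\Omega_N$. Then $\nu(W)=E_N$. For $j\ge c$, (3.2) and (3.5) give
$$a_{N+j}(N+m)=-W\,\lambda_N\big((py)^mV_N\Pi_{N,j}(py)\big)$$
and, if $\varepsilon\ne0$,
$$a_{N+j}(N+m+\varepsilon)-a_{N+j}(N+m)=W\eta\;\mu_{N,\varepsilon}\big(y^mU_N\Pi_{N,j}(y)\big).$$
The last argument lies in $\mathcal S^-$ because $m<j$.

For fixed $j$, the two arguments converge to $(py)^m/D_j(py)$ and $y^m/D_j(y)$, by (3.3) and continuity of inversion. By (3.1), their norms tend to $0$ as $j\to\infty$, uniformly in $N$. Lemma 5 and (3.5) now give
$$\frac{a_{N+j}(N+m+\varepsilon)}W=\big(a_j(m)-p\,b_j(m)+o(1)\big)+\eta\,\big(a_j(m)+o(1)\big),$$
uniformly in $j\ge c$ and $\varepsilon$. By (5.2), the errors eventually do not affect the minimum valuation over $j$. $\square$

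### Only finitely many $m$ matter

Let $n=N+c$. For $m=-1$ and $\eta=0$ the function $\psi$ is integral, so $\phi_c(-1,0)\ge0$. Hence $\bar e(n)\ge E_N$ by Proposition 6.

Suppose $e(k,n)\ge E_N$. Since $E_N\ge s(n)-2c$, Lemma 1 gives $k=N+m+\varepsilon$ with $\varepsilon$ admissible and $-2\sqrt n\le m<c$. Suppose $m=-u<0$. Applying (2.5) $c$ times gives
$$e(k,N)\ge E_N-c\,\big(\rho+\log_p(u+c)\big).$$
This exceeds $s(N)-\sqrt N$, so Proposition 3 applies to $(k,N)$. By the uniqueness in Lemma 1, its index is $N-u$. Tameness gives $\delta(N)=\nu(N)$, while here $H=\nu((h-1)!)=\nu(h!)-\nu(N)+1$. Therefore
$$e(k,N)\le E_N+1-u+C\sqrt u .$$
The last two displays imply $u\le u_0$, where $u_0$ depends only on $p$ and $c$.

So every $k$ with $e(k,n)\ge E_N$ is covered by Proposition 6 for one of the finitely many $m\in[-u_0,c-1]$.

For each $m$, (5.2) and local constancy show that $\phi_c(m,\cdot)$ attains its maximum on a nonempty open set. The numbers $\varepsilon/\Omega_N$ with $\varepsilon$ admissible are dense in a ball about $0$. These balls exhaust $\mathbb Q_p$, since $\nu(\Omega_N)\ge N/2$. So for large $N$ that maximum is attained at some admissible $\varepsilon$.

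For any fixed $m<-u_0$, Proposition 6 and the bound $u\le u_0$ now force $\phi_c(m,\cdot)<0$. Thus $\gamma(c)$ exists, and $\bar e(N+c)=E_N+\gamma(c)$. The maximizing $k$ are exactly the numbers $N+m+\varepsilon$ with $m<c$, $\varepsilon$ admissible and $\phi_c(m,\varepsilon/\Omega_N)=\gamma(c)$.

### Evaluation for $c\le2p-1$

**The cases $c=0,1$.** Since $\psi(0)=0$, Mahler's theorem gives
$$\phi_c(m,\eta)=\min_x\nu(\psi(x))=\min(\nu(1+\eta),\ 1+m).$$
So $\gamma(0)=0$, attained exactly when $m=-1$ and $\nu(\eta)\ge0$. Likewise $\gamma(1)=1$, attained exactly when $m=0$ and $\nu(\eta+1)\ge1$.

**The case $2\le c\le2p-1$ with $1\le m<c$.** Put $\xi=\eta+p+1$. For $j\ge c$ we have $\sum_i(-1)^i\binom jii^m=0$, and so
$$(1+\eta)a_j(m)-p\,b_j(m)=-\xi\sum_{p\mid i}(-1)^i\binom jii^m+p\sum_{p^2\mid i}(-1)^i\binom jii^m. \tag{5.3}$$
The first term on the right has valuation at least $m+\nu(\xi)$, with equality at $j=2p-1$. The second has valuation at least $2m+1$, with equality at $j=p^2$, and it vanishes at $j=2p-1$. Hence
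$$\phi_c(m,\eta)=\min(m+\nu(\xi),\ 2m+1).$$
This is at most $2c-1$, with equality exactly when $m=c-1$ and $\nu(\xi)\ge c$.

**The case $2\le c\le2p-1$ with $m\le0$.** Since $\psi(py)=-p^{1+m}f_m(y)$, restricting an approximating polynomial to $p\mathbb Z_p$ gives $\phi_c(m,\eta)\le1+e(m,c)$. We check that $e(m,c)\le2c-3$.

* If $c=2$, then $P(x)=x$, and $P(p)=p$ gives $e(m,2)\le1$.
* If $p$ is odd and $c\ge3$, Theorem A gives $e(m,c)\le c$.
* If $p=2$ and $c=3$, then $e(m,3)\le\nu(3+3^m)\le2$.

So $\phi_c(m,\eta)<2c-1$ in this case.

Finally, each condition in Theorem C implies $\nu(\eta)\ge0$, so $\varepsilon=k-(N+c-1)$ is automatically admissible. This completes the proof. $\square$

**Remark.** The term $\delta(n)$ cannot be dropped from the upper bound in Theorem B. Taking $\xi=0$ and $m=c-1$ in (5.3) shows that $\gamma(c)\ge2c-1$ for every $c\ge2$. For $n=p^t+c$ with $t$ large, it follows that
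$$\bar e(n)-s(n)-\kappa(n)\ge c-\nu(\lfloor c/p\rfloor!)-\kappa(c),$$
and the right side tends to infinity with $c$.

## References

[A] Y. Amice, *Interpolation $p$-adique*, Bull. Soc. Math. France 92 (1964).

[B] A. K. Bousfield, *The $K$-theory localizations and $v_1$-periodic homotopy groups of $H$-spaces*, Topology 38 (1999).

[BD] M. Bendersky and D. M. Davis, *2-primary $v_1$-periodic homotopy groups of $SU(n)$*, Amer. J. Math. 114.

[Cl] F. Clarke, *Hensel's lemma and the divisibility by primes of Stirling-like numbers*, J. Number Theory 52 (1995), 69–84.

[D1] D. M. Davis, *$v_1$-periodic homotopy groups of $SU(n)$ at odd primes*, J. London Math. Soc. 43 (1991).

[D2] D. M. Davis, *Divisibility by 2 and 3 of certain Stirling numbers*, Integers 8 (2008), A56.

[D3] D. M. Davis, *$v_1$-periodic 2-exponents of $SU(2^e)$ and $SU(2^e+1)$*, J. Pure Appl. Algebra 216 (2012), 1268–1272.

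[D4] D. M. Davis, *$p$-adic Stirling numbers of the second kind*, arXiv:1307.7687.

[D5] D. M. Davis, *2-adic partial Stirling functions and their zeros*, arXiv:1402.0433.

[DS] D. M. Davis and Z.-W. Sun, *A number-theoretic approach to homotopy exponents of $SU(n)$*, J. Pure Appl. Algebra 209 (2007), 57–69.

[F] M. J. Fisher, *The $p$-exponent of the $K(1)_*$-local spectrum $\Phi SU(n)$*, Proc. Amer. Math. Soc. 131 (2003), 3617–3621.

[M] K. Mahler, *An interpolation series for continuous functions of a $p$-adic variable*, J. Reine Angew. Math. 199 (1958).
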